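# The law of error growth in globally coupled expanding maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how a finite error on the mean field grows in a system of $N$ globally coupled expanding maps. For initial errors $\delta=N^{-\alpha}$ and times proportional to $\ln N$, in an explicit range, we prove a closed formula with matching upper and lower bounds. It establishes for these systems the two plateaux of the finite size Lyapunov exponent, so far known from simulations. It also corrects the accepted picture when the local stretching rate fluctuates. The macroscopic plateau is the Lyapunov exponent of the Perron-Frobenius equation. The microscopic plateau is half the second generalized Lyapunov exponent of one element. The crossover scales are $N^{-1/2}$ times explicit powers of $\delta$. In a solvable example the whole Lyapunov spectrum of the finite system lies strictly between the two plateaux.

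*Keywords:* Macroscopic chaos, Finite size Lyapunov exponent, Globally coupled maps, Generalized Lyapunov exponents

## I. Introduction

A large population of chaotic elements can sustain a collective motion that is itself chaotic, on a slower time scale. The simplest models of this phenomenon are globally coupled maps (GCM),

$$x_i(t+1)=f(x_i(t),m_t),\qquad m_t=\frac1N\sum_{i=1}^N\phi(x_i(t)).\tag{1}$$

For $N\to\infty$ the density of the elements obeys the nonlinear Perron-Frobenius (PF) equation [1,2]

$$\rho_{t+1}=\mathcal L_{\bar m_t}\rho_t,\qquad \bar m_t=\int\phi\,\rho_t,\tag{2}$$

where $\mathcal L_h$ is the PF operator of $f(\cdot,h)$.

Cencini, Falcioni, Vergni and Vulpiani [3], and independently Shibata and Kaneko [4], studied the predictability of the mean field with the finite size Lyapunov exponent (FSLE) [5]. The simulations of Ref. [3] show two plateaux. Errors much smaller than $N^{-1/2}$ grow with the first Lyapunov exponent $\lambda_1$ of the full system, and larger errors grow at a lower, macroscopic rate.

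Takeuchi, Ginelli and Chaté [6] later found, in some models, PF exponents inside the ordinary Lyapunov spectrum. Takeuchi and Chaté expected this for all non-negative PF exponents. The large $N$ limit of $\lambda_1$ has been related to fluctuations of the local multipliers [7]. Finite $N$ effects are commonly modelled by adding a Gaussian noise to eq. (2) [2,8].

The rigorous results concern other regimes. Cheng [9] and Ekstroem, Tanzi and Tenaglia [10] prove Gaussian fluctuations on fixed time intervals at weak coupling. Ref. [10] also controls the marginals for all times, when the coupling is weak enough for macroscopic errors to decay. The closest work is by Ahmad and Tanzi [11]. They take first $\delta\to0$, then $N\to\infty$, then $t\to\infty$, and obtain the growth rate of the linearized PF equation. That order of limits removes the microscopic plateau and the crossover.

Here the three limits are taken together. We draw the $x_i=x_i(0)$ independently from $\rho_0$ and start a second copy of the system from

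$$y_i=x_i+\delta(1+\varsigma u_i),\qquad \delta=N^{-\alpha}.\tag{3}$$

The $u_i$ are independent standard Gaussians and $\varsigma>0$ is fixed. Thus (3) is the uniform shift of Ref. [3] with an arbitrarily small random part. Both copies evolve deterministically.

Let $m'_t$ be the mean field of the second copy and $D(t)=\max_{s\le t}|m'_s-m_s|$. Under the hypotheses of Sec. IV we prove

$$D(t)=N^{o(1)}\max\Big\{\delta\,e^{\lambda t},\ \ \frac1{\sqrt N}\min_{q_*\le q\le2}\delta^{q/2}e^{tL(q)/2}\Big\},\qquad L(q_*)=2\lambda.\tag{4}$$

Here $\lambda$ is the macroscopic exponent of eq. (2), and $L(q)$ is the generalized Lyapunov exponent [12] of one element driven by $\bar m_t$. No smallness of the coupling is assumed beyond uniform expansion at a rate larger than $\lambda$.

Section II presents a solvable example. Section III defines the one-body quantities that enter eq. (4). Section IV contains the theorem, its consequences for the FSLE and its proof. Section V discusses the result and its limits. Two steps of the lower bound are proved in the Appendices.

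## II. A solvable example and its Lyapunov spectrum

Throughout the paper $x$ lives on the circle $\mathbb R/\mathbb Z$, and $\phi$ is smooth and not constant. We work with the lift, $f(x+1,h)=f(x,h)+k$, which is smooth with bounded derivatives. With $\|\cdot\|_\infty$ the supremum norm, set

$$e^{\Lambda_-}=\inf f_x-\|f_h\|_\infty\|\phi'\|_\infty,\qquad e^{\Lambda_+}=\sup f_x+\|f_h\|_\infty\|\phi'\|_\infty,\tag{5}$$

and assume $\Lambda_->0$. The Jacobian of (1) is a diagonal matrix plus a matrix of rank one. It expands both the $\ell^\infty$ and the $\ell^1$ norm by a factor between $e^{\Lambda_-}$ and $e^{\Lambda_+}$. All the Lyapunov exponents therefore lie in $[\Lambda_-,\Lambda_+]$.

Expanding elements are known to allow a non-trivial PF dynamics [8,13,14]. The following example, in the spirit of the constructions of Ref. [14], can be solved exactly. Take $\phi(x)=\cos2\pi x+\sin2\pi x$ and define $f$ by

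$$f+\frac{g(h)}\pi\sin2\pi f=kx.\tag{6}$$

Here $g$ is smooth and compactly supported, $|g|\le1/3$, and $g(h)=1/4-8h^2$ for $|h|\le1/4$. Then $f_x=k/(1+2g\cos2\pi f)$, and $f_h$ is bounded uniformly in $k$. Hence $\Lambda_\pm=\ln k+O(1)$. We take $k$ large.

If $x$ has density $1+2\bar m\cos2\pi x$, then $kx$ is uniform modulo 1, and $f(x,\bar m)$ has density $1+2g(\bar m)\cos2\pi x$. On these densities eq. (2) reduces to $\bar m_{t+1}=g(\bar m_t)$. This is the Ulam map on $[-1/4,1/4]$. For its arcsine invariant measure, $\lambda=\ln2$.

To bound $\lambda_1$, consider the positive functions $p$ on the $N$-torus whose logarithm is $C_1$-Lipschitz in the $\ell^1$ norm. Similar classes are used in Ref. [10]. The inverse branches of (1) contract this norm by $e^{-\Lambda_-}\le1/2$. The Jacobian determinant is

$$\prod_if_x(x_i,m)\,\Big[1+\frac1N\sum_i\phi'(x_i)\frac{f_h}{f_x}(x_i,m)\Big].\tag{7}$$

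As functions of the image point, $\ln f_x(x_i,m)$ and the logarithm of (7) are Lipschitz uniformly in $k$ and $N$, because $m$ is $O(1/N)$-Lipschitz. For large $C_1$ the class is therefore preserved by the PF operator of (1), with or without a weight $f_x(x_i,m)$.

Since $|f-kx|\le1$, an integration by parts in $x_i$ gives $\int f_x(x_i,m)\,p\le(k+C)\int p$. The entries of the Jacobian are bounded by $f_x(x_i,m)\delta_{ij}+C/N$. Expanding a product of $t$ Jacobians, we find that the sum of the moduli of its entries has Lebesgue average at most $N(k+2C)^t$. By the Borel-Cantelli lemma, $\lambda_1\le\ln k+O(1/k)$ for almost every initial condition, uniformly in $N$.

Now apply the same argument to one driven element, with weight $f_x^2$. For $p$ in the class, $kx$ is uniform up to a factor $1+O(1/k)$. Each step thus multiplies the mass by

$$(1+O(1/k))\,k^2\int_0^1\frac{dy}{1+2g\cos2\pi y}=(1+O(1/k))\frac{k^2}{\sqrt{1-4g^2}}.$$

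The mean logarithm of this factor is $L(2)$. The arcsine average gives $L(2)/2=\ln k+\frac12\ln(8-4\sqrt3)+O(1/k)$, and $8-4\sqrt3>1$. For large $k$ and every $N$ we conclude that

$$\lambda<\lambda_N\le\dots\le\lambda_1<L(2)/2,\tag{8}$$

with gaps that do not close as $N\to\infty$. We shall see that the two outer numbers in (8) are the two plateaux.

## III. One-body description: response and stretching

We return to a general $f$. Let $\mu$ be an ergodic invariant probability of eq. (2), carried by densities that are uniformly bounded in $C^2$ and uniformly positive. We fix a $\mu$-typical $\rho_0$. The letters $C,c$ denote positive constants independent of $N$.

A *history* is a sequence $h=(h_0,h_1,\dots)$ of values of the field. Put $F_h^{t,s}=f(\cdot,h_{t-1})\circ\dots\circ f(\cdot,h_s)$ and $F_h^t=F_h^{t,0}$. For two orbits $x_s=F_h^sx$ and $\tilde x_s=F^s_{\tilde h}\tilde x$, backward iteration gives

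$$|x_s-\tilde x_s|\le e^{-\Lambda_-(t-s)}|x_t-\tilde x_t|+C\sum_{r=s}^{t-1}e^{-\Lambda_-(r-s)}|h_r-\tilde h_r|.\tag{9}$$

Summing over $s$ we obtain the distortion bound

$$\Big|\ln\frac{DF_h^t(x)}{DF^t_{\tilde h}(\tilde x)}\Big|\le C|x_t-\tilde x_t|+C\sum_{r<t}|h_r-\tilde h_r|.\tag{10}$$

Write $d_t(x)=\delta\,DF^t_h(x)$. By (10), $d_t$ is constant up to a bounded factor on the preimage of $[x_t-1,x_t+1]$. Hence

$$|\phi(F^t_hy)-\phi(F_h^tx)|\le C\big(1+|y-x|/\delta\big)\min(1,d_t(x)).\tag{11}$$

We use two standard properties of uniformly expanding circle maps. Arbitrary products of the $\mathcal L_h$ are uniformly bounded on $C^0$, $C^1$ and $C^2$, by the Lasota-Yorke inequalities. A product of $n$ of them sends a function $\psi$ of zero mean to one of $L^1$ norm at most $Ce^{-cn}\|\psi\|_{C^1}$ [15].

### A. The macroscopic exponent

Let $M_t(h)=\int\phi(F_h^tx)\rho_0(x)dx$, so that $\bar m=M(\bar m)$. From $\partial_h\mathcal L_h\psi=-(\mathcal L_h(f_h\psi))'$ we get, for $s<t$,

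$$K_{t,s}(h)\equiv\frac{\partial M_t}{\partial h_s}=-\int(\phi\circ F_h^{t,s+1})\,j_s',\qquad j_s=\mathcal L_{h_s}(f_h\,\mathcal L_{h_{s-1}}\cdots\mathcal L_{h_0}\rho_0).\tag{12}$$

Note that $\int|j_s|\le\|f_h\|_\infty$ and $|K_{t,s}|\le Ce^{-c(t-s)}$. Each derivative in $h$ costs one derivative in $x$. So for $n=1,2$, the partial derivatives of order $n$ of $\int(\phi\circ F_h^t)\psi$ are bounded by $C\|\psi\|_{C^n}$.

Let $K=K(\bar m)$, a strictly lower triangular matrix, and let $G=(1-K)^{-1}$. The entry $G_{t,s}$ is the response of the field at time $t$ to a kick at time $s$. Put $\Gamma(s,t)=\max_{s\le r\le r'<t}|G_{r',r}|$. For $r<p\le r'$,

$$G_{r',r}=\sum_{r\le n<p\le n'\le r'}G_{r',n'}K_{n',n}G_{n,r},$$

so that $1\le\Gamma(s,t)\le C\,\Gamma(s,p)\Gamma(p,t)$. By Kingman's theorem, $\lambda=\lim t^{-1}\ln\Gamma(0,t)\ge0$ exists and is $\mu$-almost surely constant. Moreover,

$$\ln\Gamma(s,t)=\lambda(t-s)+o(T)\quad\text{uniformly in }0\le s<t\le T.\tag{13}$$

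For the upper bound in (13), cut $[s,t)$ into blocks of length $n$, average over the $n$ positions of the cuts, apply Birkhoff's theorem and let $n\to\infty$. The lower bound then follows from $\Gamma(0,T)\le C\,\Gamma(0,s)\Gamma(s,t)\Gamma(t,T)$.

This definition involves no norm on densities, an ambiguity pointed out in Ref. [3]. Smooth solutions of the linearized PF equation obey $\psi_{t+1}=\mathcal L_{\bar m_t}\psi_t-j_t'\int\phi\psi_t$. Therefore

$$c\,\Big|\int\phi\psi_t\Big|\le\|\psi_t\|_{L^1}\le\|\psi_t\|_{C^1}\le C\|\psi_0\|_{C^1}+C\sum_{s<t}\Big|\int\phi\psi_s\Big|.$$

A positive growth rate is thus the same for the mean field and for all norms between $L^1$ and $C^1$. Macroscopic chaos means $\lambda>0$. Stable macroscopic motion has $\lambda=0$ in our convention.

A uniform shift of the elements forces the field through $b_t=-\int(\phi\circ F_{\bar m}^t)\rho_0'$. We say that the shift *excites the leading mode* if

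$$\max_{s\le t}|(Gb)_s|=e^{\lambda t+o(t)}.\tag{14}$$

The sequence $(Gb)_t$ is the quantity studied in Ref. [11]. In the example, $G_{t,s}=\prod_{r=s}^{t-1}g'(\bar m_r)$, $b_0=2\pi\bar m_0$ and $b_t=0$ for $t\ge1$. So (14) holds there almost surely, with $\lambda=\ln2$.

### B. Saturated stretching

By (10), the integrals $\int_0^1(DF_{\bar m}^{t,s})^q$ are multiplicative in time up to a bounded factor. Hence

$$L(q)=\lim_{t\to\infty}\frac1t\ln\int_0^1(DF^t_{\bar m})^q\,dx$$

exists. It is convex, $L(0)=0$, and its slopes lie in $[\Lambda_-,\Lambda_+]$. The convergence is uniform on $[0,2]$.

The mean square separation of two copies of one element is measured by $\sigma_t^2=\int_0^1\min(1,d_t)^2dx$, computed with $h=\bar m$. We claim that

$$\ln\sigma_t^2=\min_{0\le q\le2}[q\ln\delta+tL(q)]+o(T)\quad\text{uniformly in }t\le T.\tag{15}$$

Cut $[0,t)$ into blocks of length $\lceil t^{1/3}\rceil$. For a block $[s,s')$, partition the circle by the preimages under $F^{s',s}_{\bar m}$ of the point $F^{s'}_{\bar m}(0)$. In each block choose independently one interval $I$ of the partition, with probability $|I|$, and let $S=\ln\delta-\sum\ln|I|$. By (10), up to factors $\exp O(t^{2/3})$,

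$$\sigma_t^2\simeq\mathbb E\min(1,e^{2S}),\qquad \int d_t^q\simeq\mathbb Ee^{qS}.$$

The upper bound in (15) follows from $\min(1,e^{2S})\le e^{qS}$.

For the lower bound, let $q$ minimize $\mathbb Ee^{qS}$ on $[0,2]$ and tilt the law by $e^{qS}$. The tilted mean of $S$ is zero if $0<q<2$, non-negative if $q=0$ and non-positive if $q=2$. In all three cases the 2-Lipschitz function $\min(-qS,(2-q)S)$ vanishes at that mean. The tilted variance is $O(t^{4/3})$, since the blocks remain independent. Jensen's inequality gives $\mathbb E\min(1,e^{2S})\ge e^{-Ct^{2/3}}\mathbb Ee^{qS}$, which proves (15).

## IV. Predictability of the mean field at finite $N$

### A. The result and the two plateaux

**Theorem.** *Assume $\lambda<\Lambda_-$. For $\mu$-almost every $\rho_0$ satisfying (14), and for all $\alpha,\tau>0$ with*

$$\alpha\,(1-\Lambda_-/\Lambda_+)<\tfrac12,\qquad\lambda\tau<\min(\alpha,\tfrac12),\tag{16}$$

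*eq. (4) holds at $t=T=\lfloor\tau\ln N\rfloor$, with $o(1)\to0$ in probability as $N\to\infty$. Without (14), the upper bound in (4) still holds, and so does the lower bound by the second term.*

Suppose $\lambda>0$, and let $t(\Delta)$ be the first time at which $|m'_t-m_t|\ge\Delta$. Inverting eq. (4) gives, for $\beta<\alpha$,

$$\frac{t(N^{-\beta})}{\ln N}\to\tau(\beta)=\min\Big\{\frac{\alpha-\beta}\lambda,\ \max_{q_*\le q\le2}\frac{1-2\beta+q\alpha}{L(q)}\Big\},\tag{17}$$

whenever $\tau(\beta)$ satisfies (16). The FSLE at scale $\Delta$ is $\ln r/[t(r\Delta)-t(\Delta)]$. With $r=N^a$, taking $N\to\infty$ and then $a\to0$, it converges to $-1/\tau'(\beta)$. Derivatives are one-sided where necessary.

If $\delta\ge N^{-1/(2-q_*)}$, the first term of (4) always dominates and there is a single plateau at $\lambda$. For smaller $\delta$ the second term eventually takes over. While the minimizing $q$ is interior, it solves $tL'(q)=\ln(1/\delta)$, and

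$$\mathrm{FSLE}=\frac{L(q)}2\quad\text{at}\quad\Delta=\frac{\delta^{\kappa(q)}}{\sqrt N},\qquad\kappa(q)=\frac12\Big(q-\frac{L(q)}{L'(q)}\Big)\ge0.\tag{18}$$

Suppose that $\alpha$ satisfies (16) and $\Lambda_+/(2\Lambda_--2\lambda)<\alpha<\Lambda_-/(2\lambda)$. Then four stages occur within the allowed times.

**i) Transient.** The error is $\delta e^{\lambda t}$ until $t=\ln N/(L(2)-2\lambda)$. This extends the regime of Ref. [11] and locates its end.

**ii) Microscopic plateau.** The error grows at the rate $L(2)/2$ up to $\Delta_1=N^{-1/2}\delta^{\kappa(2)}$.

**iii) Crossover.** The most stretched elements saturate first, and the rate decreases along the curve (18).

**iv) Macroscopic plateau.** Above $\Delta_2=N^{-1/2}\delta^{\kappa(q_*)}$ the error is $N^{-1/2}\delta^{q_*/2}e^{\lambda t}$.

In the example of Sec. II all these conditions hold for any fixed $\alpha>1/2$, once $k$ is large. There $L(2)>2\ln k=2L(1)$, so $\kappa(2)>0$.

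### B. Upper bound

**Scales.** Let $\gamma>0$ be the smaller of the two margins in (16). For $t\le T$ define

$$w_t=\min(1,\delta e^{\Lambda_-t}),\qquad W_t=\min(1,\delta e^{\Lambda_+t}),\qquad R_t=N^{-1/2}\max_{s\le t}\sigma_se^{\lambda(t-s)}.$$

From (16) and $\lambda<\Lambda_-$,

$$w_t\le\sigma_t\le W_t\le N^{1/2-\gamma}w_t,\qquad R_t\le N^{-\gamma}w_t,\qquad\delta e^{\lambda t}\le\min(w_t,N^{-\gamma}).\tag{19}$$

By (15), $R_T$ is the second term of (4) up to a factor $N^{o(1)}$. Indeed, $\frac q2\ln\delta+\frac s2L(q)+\lambda(T-s)$ is convex in $q$ and affine in $s$, so the maximum and the minimum commute. The maximum over $s$ is $\frac q2\ln\delta+T\max(\lambda,L(q)/2)$, which decreases in $q$ on $[0,q_*]$.

We write $X\prec Y$ if, for each $a>0$, $|X|\le N^aY$ with probability tending to one, simultaneously for all the times and histories involved. We also set

$$\|h\|=\max_{t\le T}|h_t|/w_t,\qquad\mathcal U=\{h:\max_{t\le T}|h_t-\bar m_t|\le N^{-3\gamma/4}\}.$$

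Two histories are compared through the diffeomorphism $H=(F^T_{\tilde h})^{-1}\circ F_h^T$. By (9) and (10),

$$|F^t_{\tilde h}Hy-F_h^ty|\le CTw_t\|h-\tilde h\|,\qquad|\ln H'|\le C\sum_t|h_t-\tilde h_t|\le CT\|h-\tilde h\|.\tag{20}$$

The same change of variable, at time $t$ and with $\tilde h=\bar m$, shows that $\int\min(1,d_t)^2$ is comparable to $\sigma_t^2$ for all $h\in\mathcal U$.

**Concentration over all histories.** For a prescribed history the elements are independent. We pass to the true, random history by making the estimates uniform.

Let $X_i(p)$ be independent random functions of a parameter $p$, which has $O(\ln N)$ bounded components. Assume that their Lipschitz constants are at most $N^C(1+|u_i|)$ and that

$$|X_i(p)|\le B(p)(1+|u_i|),\qquad\frac1N\sum_i\mathbb EX_i(p)^2\le S(p)^2,\qquad B(p)\ge N^{-C}.$$

Then, with probability tending to one, for all $p$,

$$\Big|\frac1N\sum_i(X_i-\mathbb EX_i)\Big|\le C\ln^3N\,\Big(\frac{S}{\sqrt N}+\frac BN\Big).\tag{21}$$

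To prove this, truncate at $|u_i|\le\ln N$, at a cost smaller than any power of $N$. A net of mesh $N^{-C'}$ has $\exp O(\ln^2N)$ points. Apply Bernstein's inequality at each point and take the union bound. For large $C'$, the Lipschitz property extends the result to all $p$.

**Four histories.** Define

$$A_t(h)=\frac1N\sum_i\phi(F_h^tx_i),\qquad A'_t(h)=\frac1N\sum_i\phi(F_h^ty_i),\qquad A_t^0(h)=\mathbb E[A'_t(h)\,|\,x].$$

Each depends only on $h_0,\dots,h_{t-1}$. The equations

$$m=A(m),\qquad m'=A'(m'),\qquad m^0=A^0(m^0),\qquad\hat m=A'(\hat m)+\varepsilon$$

can therefore be solved recursively. The first two solutions are the true mean fields. The last two are auxiliary. The $\varepsilon_t$ are independent centred Gaussians with standard deviations $\eta_t=N^{-1/2-\gamma/4}w_t$.

Let $M^\delta=\mathbb EA'$, and put $\zeta=A-M$, $\zeta'=A'-M^\delta$ and $\zeta^0=A^0-M^\delta$. The density of $y_i$ is bounded in $C^2$. It equals $\rho_0+O(\delta)$ in $C^1$ and $\rho_0-\delta\rho_0'+O(\delta^2)$ in $C^0$. The derivative bounds of Sec. III A give, for $h,\tilde h\in\mathcal U$ and $v=h-\tilde h$,

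$$\begin{gathered}M^\delta(h)-M^\delta(\tilde h)=Kv+r,\qquad|r_t|\le N^{-\gamma/2}\max_{s<t}|v_s|,\\ M^\delta_t(h)-M_t(h)=\delta b_t+O(\delta N^{-\gamma/2}).\end{gathered}\tag{22}$$

The first line also holds for $M$.

Suppose that $v=Kv+\xi+r$ with $r$ as in (22), and that $\xi_t\prec a_t$ with $a_te^{-\lambda t}$ non-decreasing. By (13), $\sum_s|G_{t,s}|a_s\le N^{o(1)}a_t$. Writing $v=G(\xi+r)$, we get

$$v_t\prec a_t,\qquad v_t-(G\xi)_t\prec N^{-\gamma/2}a_t.\tag{23}$$

By (21), $\zeta,\zeta',\zeta^0\prec N^{-1/2}$ on bounded histories. Apply (23) inductively in $t$, with $a_t=(\delta+N^{-1/2})e^{\lambda t}\le2N^{-\gamma}$, to the difference between each of the four histories and $\bar m$. It follows that all four lie in $\mathcal U$ with probability tending to one.

**Differences.** By (11) and (20), with $d_t$ computed along $\tilde h$,

$$|\phi(F_h^ty_i)-\phi(F^t_{\tilde h}x_i)|\le C\big(1+|u_i|+T\|h-\tilde h\|\big)\min(1,d_t(x_i)).$$

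Since $W_t/N\le\sigma_t/\sqrt N$, eq. (21) gives, on $\mathcal U$,

$$|\zeta'_t(h)-\zeta_t(\tilde h)|+|\zeta^0_t(h)-\zeta_t(\tilde h)|\prec N^{-1/2}\sigma_t\,(1+\|h-\tilde h\|).\tag{24}$$

Let $v$ be any of $m'-m$, $m^0-m$ and $\hat m-m$. Equations (22)–(24) give $v_t\prec\delta e^{\lambda t}+R_t(1+\|v\|)$. Dividing by $w_t$ and using (19), we get $\|v\|\prec1+N^{-\gamma}\|v\|$, and hence $\|v\|\prec1$. Inserting this back into (23) and (24),

$$m'_t-m_t-\delta(Gb)_t\prec R_t+N^{-\gamma/2}\delta e^{\lambda t}.\tag{25}$$

The equation for $\hat m-m^0$ has no term $\delta b$, so

$$\hat m_t-m^0_t\prec R_t.\tag{26}$$

Equation (25) proves the upper bound in (4). Together with (14), it also proves the lower bound when $\delta e^{\lambda T}\ge N^aR_T$ for some fixed $a>0$. It remains to show that $D(T)\ge N^{-o(1)}R_T$.

### C. Lower bound

In a deterministic system, later fluctuations might cancel the amplified earlier ones. Appendix A excludes this by proving a Gaussian approximation up to time $T$. Put

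$$\Sigma(h)=\mathrm{Cov}(A'(h)\,|\,x)+\mathrm{diag}(\eta_t^2),\qquad\Sigma=\Sigma(m^0).$$

Then $m'$ can be coupled to a vector $Z$ which, given $x$, is centred Gaussian with covariance $\Sigma$, in such a way that

$$m'_t-m^0_t-(GZ)_t\prec N^{-\gamma/4}R_t.\tag{27}$$

One must also show that the fluctuations do not miss the unstable macroscopic direction. This is done in Appendix B. For each small $a>0$, with probability tending to one, there is a vector $\mathbf c$ depending only on $x$ such that

$$\mathbf c\cdot\Sigma\mathbf c\ge N^{-Ca}R_T^2,\tag{28}$$

with $C$ independent of $a$. The vector $\mathbf c$ is either a row of $G$ or a coordinate vector.

The matrix $G^{-1}=1-K$ has bounded absolute row sums. In both cases, therefore, (27) shows that $\mathbf c\cdot Z$ lies within $CD(T)+N^{-\gamma/5}R_T$ of a number determined by $x$. By (28), the Gaussian variable $\mathbf c\cdot Z$ is at distance at least $N^{-Ca}R_T$ from that number with probability tending to one. As $a$ is arbitrary, $D(T)\ge N^{-o(1)}R_T$. This completes the proof. ∎

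## V. Conclusions and discussion

For expanding GCM with separated time scales, the growth of a finite error on the mean field is fixed by two one-body quantities, $\lambda$ and $L(q)$. Compared with the scenario of Refs. [3,4], the outcome is the following.

- The macroscopic plateau exists and equals the PF exponent. By (8), this exponent need not appear in the Lyapunov spectrum of the finite system, so the expectation of Ref. [6] does not hold in general.
- The microscopic plateau is $L(2)/2$, which can exceed $\lambda_1$. This is compatible with recovering $\lambda_1$ as $\delta\to0$ at fixed $N$, a limit that lies outside (16).
- The crossover scales are $N^{-1/2}\delta^{\kappa}$. The error keeps a memory $\delta^{q_*/2}$ of its initial size, and microscopic chaos affects the exponent of its growth only if $\delta<N^{-1/(2-q_*)}$.

When $L$ is linear, $\kappa$ vanishes and both crossover scales reduce to $N^{-1/2}$. This agrees with the scaling observed in Ref. [3] for tent maps, whose slope has constant modulus.

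The theorem does not, however, cover tent or logistic maps, because the proof needs smooth response and uniform expansion. It determines exponents and not prefactors, so the FSLE is taken with a threshold ratio $N^a$ rather than 2. The lower bound uses $\varsigma>0$. Finally, the times are below $\ln N/(2\lambda)$, beyond which we no longer control the distance between the finite system and the PF orbit. Stage iv) is thus followed up to errors of almost $\delta^{q_*/2}$, with $q_*\le2\lambda/\Lambda_-$.

## Appendix A: Gaussian approximation on logarithmic times

We prove (27). First we show that the artificial noise $\varepsilon$ can be absorbed in the initial condition. Then we use it to smooth the law of the field. The use of a perturbation that is small in total variation to bound fluctuations from below is the idea of Ref. [16].

Laws are conditional on $x$ unless otherwise stated. Contributions from $|u_i|>\ln N$ are smaller than any power of $N$, while $\eta_t\ge N^{-C}$, so we omit them.

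**Change of history.** Let $\nu_i$ be the Gaussian density of $y_i$. For two histories with $\varrho=\|h-\tilde h\|\le1/T$, put $J_i=\ln[\nu_i(Hy_i)H'(y_i)/\nu_i(y_i)]$. By (20), and for any bounded $Q$,

$$|J_i|\le CT\varrho\,(1+|u_i|),\qquad\mathbb Ee^{J_i}=1,\qquad\mathbb EQ(y_i)=\mathbb E[Q(Hy_i)e^{J_i}].\tag{A1}$$

Write $|\omega|_h^2=\omega\cdot\Sigma(h)\omega$ and $|\omega|^2_\eta=\sum_t\eta_t^2\omega_t^2$. We draw two consequences of (A1), for $h,\tilde h\in\mathcal U$ with $\varrho\le N^{-3\gamma/4}$.

First, replace $h$ by $\tilde h$ in the standard deviation of $\sum_t\omega_t\phi(F_h^ty_i)$. The weight $e^{J_i}$ changes it by a factor $1+O(T\varrho\ln N)$. The displacement (20) changes it by at most $CT\varrho\sum_t|\omega_t|w_t$. Since $N^{-1/2}w_t=N^{\gamma/4}\eta_t$,

$$|\omega|_{\tilde h}=(1+O(N^{-\gamma/3}))\,|\omega|_h.\tag{A2}$$

Second, $\mathbb E\phi(F^t_{\tilde h}y_i)-\mathbb E\phi(F^t_hy_i)$ equals

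$$\mathbb E\big[(\phi(F^t_{\tilde h}Hy_i)-\phi(F_h^ty_i))e^{J_i}\big]+\mathbb E\big[(\phi(F^t_hy_i)-\phi(F^t_hx_i))(e^{J_i}-1)\big].$$

This is bounded by $CT\varrho\min(1,d_t(x_i))$. Applying (21) in the variables $x_i$,

$$\zeta^0_t(h)-\zeta_t^0(\tilde h)\prec N^{-3\gamma/4}N^{-1/2}\sigma_t.\tag{A3}$$

**Absorbing the noise.** Fix $\varepsilon$ with $|\varepsilon_t|\le\eta_t\ln N$. Let $y(t)\in\mathbb R^N$ be the orbit of $y$ when $\varepsilon_t$ is added to the mean field. Its driving field is $\hat m$.

The lifted maps are diffeomorphisms of $\mathbb R^N$ that expand the $\ell^\infty$ distance by at least $e^{\Lambda_-}$. Let $\tilde y(t)$ be the noiseless orbit with $\tilde y(T)=y(T)$, and let $\tilde m$ be its mean field. Backward iteration gives

$$\max_i|\tilde y_i(t)-y_i(t)|+|\tilde m_t-\hat m_t|\le C\sum_{s=t}^Te^{-\Lambda_-(s-t)}|\varepsilon_s|\le CT\eta_t\ln N.\tag{A4}$$

In particular $\|\tilde m-\hat m\|\le N^{-1/2-\gamma/8}$.

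The map $y\mapsto\tilde y=\tilde y(0)$ is a diffeomorphism. Its components are $\tilde y_i=Hy_i$, with $h=\hat m$ and $\tilde h=\tilde m$. The bracket in (7) is Lipschitz and bounded away from zero. By (A4), the Jacobian of $y\mapsto\tilde y$ is therefore $(1+o(1))\prod_iH'(y_i)$. With $\nu=\prod_i\nu_i$,

$$\ln\frac{\nu(\tilde y)\,|\det\partial\tilde y/\partial y|}{\nu(y)}=\sum_iJ_i+o(1).$$

For prescribed histories with $\varrho\le N^{-1/2-\gamma/8}$, (A1) gives $\sum_i|\mathbb EJ_i|\le CNT^2\varrho^2\to0$. By (21), $\sum_iJ_i\to0$ uniformly over all such pairs of bounded histories, outside a set of $y$ of vanishing probability. This includes the random pair $(\hat m,\tilde m)$.

Changing variables, we get $\mathbb P(\tilde y\in E)\le(1+o(1))\nu(E)+o(1)$ uniformly over Borel sets $E$. So $\tilde y$ and $y$ are close in total variation, and the same is true of $\tilde m$ and $m'$. By (A4), $m'$ and $\hat m$ can be coupled so that

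$$m'_t-\hat m_t\prec\eta_t\le N^{-\gamma/4}R_t.\tag{A5}$$

**The law of the noisy field.** For a prescribed $h$, write $A'(h)-A^0(h)=\sum_iY_i$, with $Y_i$ independent and centred. Let $p_h$ be the density of $\sum_iY_i+\varepsilon$. By (11) and (19),

$$|\omega\cdot Y_i|\le\frac CN(1+|u_i|)\sum_t|\omega_t|W_t\le N^{-\gamma/2}(1+|u_i|)\,|\omega|_\eta.\tag{A6}$$

By causality, the maps $h\mapsto h-A'(h)$ and $h\mapsto z(h)\equiv h-A^0(h)$ are bijections of $\mathbb R^{T+1}$ with unit Jacobian, as in the response-field formalism [17]. The first sends $\hat m$ to $\varepsilon$. Averaging over $y$, we find that the density of $\hat m$ at $h$ is exactly $p_h(z(h))$.

Call $h$ *good* if $h\in\mathcal U$, $\|h-m^0\|\le N^{-3\gamma/4}$ and $z(h)\cdot\Sigma(h)^{-1}z(h)\le\ln^8N$. The history $\hat m$ is good with probability tending to one. The second condition follows from (26) and (19). For the third, apply (21) with parameter $(h,\omega)$ and $X_i=N\omega\cdot Y_i$. This gives $|\omega\cdot(\sum_iY_i+\varepsilon)|\le|\omega|_h\ln^4N$ for all $h\in\mathcal U$ and all $\omega$.

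For a good $h$, put $z=z(h)$ and $\theta=\Sigma(h)^{-1}z$, so that $|\theta|_\eta\le|\theta|_h\le\ln^4N$. Let $\chi_i$ be the characteristic function of $Y_i$ under the law tilted by $e^{\theta\cdot Y_i}$. Fourier inversion of the tilted density gives

$$p_h(z)\le e^{-\theta\cdot z}\,\mathbb Ee^{\theta\cdot(\sum_iY_i+\varepsilon)}\int e^{-|\omega|_\eta^2/2}\prod_i|\chi_i(\omega)|\,\frac{d\omega}{(2\pi)^{T+1}}.$$

By (A6) and Taylor's formula, the factor before the integral is $\exp(-|\theta|^2_h/2+o(1))$.

Consider first $|\omega|_\eta\le\ln^2N$. With $\tilde Y_i$ an independent copy of $Y_i$, (A6) gives

$$1-|\chi_i(\omega)|^2=\mathbb E_\theta[1-\cos\omega\cdot(Y_i-\tilde Y_i)]\ge(1-N^{-\gamma/3})\,\mathrm{Var}(\omega\cdot Y_i).$$

In this region the integrand is at most $(1+o(1))\exp[-(1-N^{-\gamma/3})|\omega|_h^2/2]$.

The remaining region contributes at most $e^{-(\ln^4N)/4}\prod_t\eta_t^{-1}$. This is negligible, because $\prod_t\eta_t^{-1}$ and $\det\Sigma(h)$ are both at most $\exp O(\ln^2N)$.

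Thus $p_h(z)$ is at most $1+o(1)$ times the Gaussian density of covariance $\Sigma(h)$ at $z$. By (A2) we may replace $\Sigma(h)$ by $\Sigma$. Integrating over the good histories in the variable $z$ shows that $z(\hat m)$ is close to $Z$ in total variation. We couple the two so that they coincide with probability tending to one.

Finally,

$$\hat m-m^0=M^\delta(\hat m)-M^\delta(m^0)+\zeta^0(\hat m)-\zeta^0(m^0)+z(\hat m),$$

and $z_t(\hat m)\prec R_t$ by (24). Equations (22), (23) and (A3) give $\hat m_t-m^0_t-(GZ)_t\prec N^{-\gamma/2}R_t$. Together with (A5), this proves (27).

## Appendix B: The fluctuations reach the unstable direction

We prove (28). Let $\mathbf c=(c_s)$ be a row of $G$ or a coordinate vector. Put $Q=\sum_sc_s\,\phi\circ F_h^s$, and let $V(x)$ be the variance over $u$ of $Q(x+\delta(1+\varsigma u))$.

By (11), $\sqrt V\le C\sum_s|c_s|\min(1,d_s)$. By (13) and (19), the variables $X_i=V(x_i)/N$ are then bounded by $N^{1-2\gamma+o(1)}R_T^2$ and have mean at most $N^{o(1)}R_T^2$. Equation (21) gives, uniformly in $\mathbf c$ and in $h\in\mathcal U$,

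$$\mathbf c\cdot\Sigma(h)\mathbf c\ge\frac1N\int V\rho_0-N^{-\gamma/2}R_T^2.\tag{B1}$$

We set $h=m^0$ and bound the integral from below. Let $l=\lceil a\ln N\rceil$, and let $s$ be the largest time at which the maximum defining $R_T$ is attained.

**The case $s>T-3l$.** Here $R_T\le e^{3\lambda l}N^{-1/2}\sigma_T$. For a small constant $c_1$, the bound $d_{r+1}\le e^{\Lambda_+}d_r$ gives

$$\min(1,d_T)^2\le C\sum_{r\le T}d_r^2\,\mathbf 1\{d_r\le c_1\}.$$

Hence some $r\le T$ satisfies $\int d_r^2\,\mathbf 1\{d_r\le c_1\}\ge c\,\sigma_T^2/T$. Take $Q=\phi\circ F^r_h$.

Choose an arc on a neighbourhood of which $|\phi'|\ge c$. If $F_h^rx$ lies in this arc and $d_r(x)\le Cc_1$, then $V(x)\ge c\,d_r(x)^2$. Now consider an interval that $F_h^r$ maps once around the circle. By (10), $d_r$ is constant on it up to a bounded factor, and a fixed fraction of it lands in the arc. Therefore $\int V\rho_0\ge c\,\sigma_T^2/T$, and (28) follows from (B1).

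**The case $s\le T-3l$.** Since $\sigma_t$ is non-decreasing, this case requires $\lambda>0$. Put $n_0=s+l$. By the choice of $s$, $\sigma_{n_0}\le e^{\lambda l}\sigma_s$. For any constant $C_0\ge1$,

$$\int\min(1,d_s)^2\le\mathrm{Leb}\{d_{n_0}\ge C_0\}+C_0^2e^{-2\Lambda_-l}\int\min(1,d_{n_0})^2.$$

As $\lambda<\Lambda_-$, the set $\{d_{n_0}\ge C_0\}$ has measure at least $c\,\sigma_s^2$. Fix $x$ in this set and let $I=[x,x+\delta]$. For $C_0$ large, (10) shows that $F^n_hI$ has length at least 2 for all $n\ge n_0$.

By (13), we can choose $n_0+l\le r<t<T$, independently of $x$, with

$$|G_{t,r}|=N^{-a\lambda+o(1)}e^{\lambda(T-n_0)}.\tag{B2}$$

Let $\mathbf c$ be row $t$ of $G$. We show that a small $V(x)$ would force $|c_n|$ to decay at the microscopic rate, in contradiction with (B2).

For $n_0\le n\le t$, write $Q-\mathbb E_uQ=(\psi_n-P_n)\circ F^n_h$, where $\psi_n=\sum_{p\ge n}c_p\,\phi\circ F_h^{p,n}$ is periodic. With $k_0=\inf f_x$, the function $P_n$ has Lipschitz constant at most

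$$\ell_n=\|\phi'\|_\infty\sum_{p<n}|c_p|\,k_0^{\,p-n}.$$

The density of $y$ is at least $c/\delta$ on $I$, so the average of $|Q-\mathbb E_uQ|$ over $I$ is at most $C\sqrt V$. Cut $F^n_hI$ into intervals of length between 2 and 4. By (10), on one of them, say $U$, we have $\int_U|\psi_n-P_n|\le C\sqrt V$.

Let $\chi\ge0$ be a tent function supported in $U$ whose integer translates sum to one. By (12),

$$\Big|\sum_{p\ge n}c_pK_{p,n-1}(h)\Big|=\Big|\int_U\psi_n\,(\chi j_{n-1})'\Big|\le\Big|\int_UP_n'\,\chi j_{n-1}\Big|+C\sqrt V\le\|f_h\|_\infty\ell_n+C\sqrt V.$$

The identity $G=1+GK$ gives $c_{n-1}=\sum_{p\ge n}c_pK_{p,n-1}$. The entries of $K(h)-K$ are $O(TN^{-3\gamma/4})$. Therefore

$$|c_{n-1}|\le\|f_h\|_\infty\ell_n+\mathcal E,\qquad\mathcal E=C\sqrt V+N^{-\gamma/2}e^{\lambda(T-n_0)}.\tag{B3}$$

Insert (B3) into the identity $k_0\ell_n=\ell_{n-1}+\|\phi'\|_\infty|c_{n-1}|$. By the definition (5),

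$$e^{\Lambda_-}\ell_n\le\ell_{n-1}+C\mathcal E.$$

We iterate this from $\ell_{n_0}\le N^{o(1)}e^{\lambda(T-n_0)}$ and use (B3) at $n=r+1$:

$$|G_{t,r}|\le C\sqrt V+N^{o(1)}\big(N^{-a\Lambda_-}+N^{-\gamma/2}\big)e^{\lambda(T-n_0)}.$$

For $a\lambda<\gamma/2$, the last term is negligible compared with (B2), again because $\lambda<\Lambda_-$. Hence $V(x)\ge N^{-4a\lambda-o(1)}e^{2\lambda(T-s)}$ on a set of measure at least $c\,\sigma_s^2$. Together with (B1), this proves (28).

## References

1. K. Kaneko, Physica D **86**, 158 (1995).
2. A. S. Pikovsky and J. Kurths, Phys. Rev. Lett. **72**, 1644 (1994).
3. M. Cencini, M. Falcioni, D. Vergni and A. Vulpiani, Physica D **130**, 58 (1999); chao-dyn/9804045.
4. T. Shibata and K. Kaneko, Phys. Rev. Lett. **81**, 4116 (1998).
5. E. Aurell, G. Boffetta, A. Crisanti, G. Paladin and A. Vulpiani, J. Phys. A **30**, 1 (1997).
6. K. A. Takeuchi, F. Ginelli and H. Chaté, Phys. Rev. Lett. **103**, 154103 (2009); K. A. Takeuchi and H. Chaté, J. Phys. A **46**, 254007 (2013).
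7. D. Velasco, J. M. López and D. Pazó, Phys. Rev. E **104**, 034216 (2021).
8. C. L. Wormell and G. A. Gottwald, Chaos **29**, 113127 (2019).
9. R. Cheng, *Propagation of chaos and Gaussian fluctuations for mean-field coupled maps*, arXiv:2608.25772.
10. S. Ekstroem, M. Tanzi and G. Tenaglia, *Uniformly expanding coupled maps: self-consistent transfer operators and propagation of chaos*, arXiv:2209.13571 (revised version).
11. M. Ahmad and M. Tanzi, *Observable Lyapunov exponents for globally coupled maps in the mean-field limit*, arXiv:2609.27484.
12. G. Paladin and A. Vulpiani, Phys. Rep. **156**, 147 (1987).
13. J.-B. Bardet, G. Keller and R. Zweimüller, Commun. Math. Phys. **292**, 237 (2009).
14. C. L. Wormell, *Non-hyperbolicity at large scales of a high-dimensional chaotic system*, arXiv:2109.08080.
15. W. Ott, M. Stenlund and L.-S. Young, Math. Res. Lett. **16**, 463 (2009).
16. S. Chatterjee, Ann. Probab. **47**, 2140 (2019).
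17. P. C. Martin, E. D. Siggia and H. A. Rose, Phys. Rev. A **8**, 423 (1973).
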